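\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bz}{\bar{z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{lmhard}{Lemma~\ref{lm_hard}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem{exa}{Example}

\title{A Short Proof of the Complexity of SPEs in Mean-payoff Games}
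\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brice, Raskin and van den Bogaard proved that the threshold problem for $\epsilon$-subgame-perfect equilibria in mean-payoff games is $\NP$-complete. We give a short and direct proof of their theorem. The algorithm guesses a purely combinatorial object and solves one linear program. The only result on games needed for its correctness is the memoryless determinacy of ordinary zero-sum mean-payoff games.
\end{abstract}

\section{Introduction}

In a Nash equilibrium of a game played on a graph, deviations are typically deterred by the threat of an everlasting punishment. Such a threat may hurt those who have to carry it out, and then there is no reason to believe it. \emph{Subgame-perfect equilibria} (SPEs) rule this out by asking for an equilibrium after every history, including those in which someone is being punished. In an \emph{$\epsilon$-SPE}, deviations may be profitable, but by at most $\epsilon$.

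This paper is about mean-payoff objectives. The \emph{$\epsilon$-SPE threshold problem} asks whether a given game has an $\epsilon$-SPE whose payoffs lie in given intervals. Brice, Raskin and van den Bogaard showed that it is decidable and $\NP$-hard~\cite{LMCS}, and then that it is $\NP$-complete~\cite{ICALP}. Their proof of membership has several layers. It starts from the characterization of $\epsilon$-SPEs by the $\epsilon$-fixed points of a \emph{negotiation function}. One auxiliary game and a polyhedral analysis bound the size of the least such point. A second auxiliary game, with a tailor-made payoff function, provides certificates for fixed points, through Kopczy\'nski's half-positionality theorem~\cite{Kop}.

\paragraph{Contributions.}
We prove the same theorem (Theorem~\ref{thm_main}) directly from the definition of $\epsilon$-SPEs. As in~\cite{ICALP}, the number of players, the rewards, the thresholds and $\epsilon$ are all part of the input. We use no negotiation function, no fixed point and no bound on vertices of polyhedra. Two observations make this possible.

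The first is that punishing a deviator and compensating the punishers are separate tasks. Consider the play that an equilibrium prescribes after some history, and the set $U$ of its vertices. The payoff vector of that play can still be obtained after \emph{any} finite path in $U$ (Lemma~\ref{lm_region}). So, once they have committed to $U$, the punishers may move freely in it and ignore their own rewards for as long as they need. Punishing a player then becomes an ordinary zero-sum mean-payoff game, which has a memoryless optimal strategy. Such a strategy consists of one set of vertices and one successor function for each vertex to which the player may deviate.

The second is that no number has to be guessed. Once those sets and successor functions are fixed, the remaining conditions are linear in the payoffs and in the levels of punishment, and linear programming takes care of them.

\paragraph{Related works.}
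The closest work is~\cite{ICALP}. Its result also appears in Brice's thesis~\cite{Thesis}, and its method has recently been surveyed and extended to weak SPEs~\cite{Weak}. All the earlier proofs that we know of go through the negotiation function. We keep several of their ideas. Our levels of punishment correspond to the \emph{requirements} of~\cite{LMCS}. The \emph{punishment families} of~\cite{ICALP} already repeat a cycle for a long time, and then switch to a play described only by its vertices and its payoffs. Memoryless strategies in a Prover--Challenger game serve as certificates in~\cite{CSL,ICALP}, and games of that kind go back to Meunier~\cite{Meunier} and to Flesch and Predtetchinski~\cite{FP}. The difference is that our Prover--Challenger game is built from a given equilibrium, and that its payoff is a plain mean payoff, with no side condition.

Finite punishments followed by a return to cooperation come from the perfect folk theorems for repeated games~\cite{AS,FM}. Restarting a fixed punishment at each deviation is the principle of Abreu's penal codes~\cite{Abreu}. Witnesses with one component per player and per vertex were used for weak SPEs with Boolean objectives by Brihaye et al.~\cite{BBGR}.

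The payoff vectors of the plays in a graph were described by Chatterjee et al.~\cite{CDEHR}. Ummels and Wojtczak~\cite{UW} expressed them by a linear program, to study Nash equilibria. Lemma~\ref{lm_region} is a form of those results, and the lower bound is the reduction of~\cite{LMCS}; see also~\cite{UW}. We include proofs of both, and claim no novelty for them.

\paragraph{Structure of the paper.}
Section~\ref{sec_background} gives the definitions and the classical results that we use. Section~\ref{sec_region} describes the payoffs available in a set of vertices. Section~\ref{sec_witness} defines witnesses and turns them into equilibria, and Section~\ref{sec_game} extracts a witness from an equilibrium. Section~\ref{sec_algo} concludes. The lower bound is proved in the appendix.

\section{Background}\label{sec_background}

\paragraph{Games, strategies, equilibria.}
Games are turn-based and strategies are deterministic.

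\begin{defi}[Mean-payoff game]
A \emph{mean-payoff game} $G$ consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ without dead ends, a partition $(V_i)_{i\in\Pi}$ of $V$, reward functions $r_i:E\to\Q$, and an initial vertex $v_0$. Player $i$ \emph{controls} the vertices of $V_i$.

A \emph{play} is an infinite path, and a \emph{history} is a finite path from $v_0$. For a finite path $h$ with at least one edge, $\MP_i(h)$ is the average of $r_i$ over the edges of $h$. The \emph{payoff} of player $i$ in a play $\rho$ is
\[\mu_i(\rho)=\liminf_{n\to\infty}\MP_i(\rho_0\dots\rho_n).\]
\end{defi}

Payoffs are bounded, and do not change when a finite prefix is added or removed. We write $\mu(\rho)=(\mu_i(\rho))_{i\in\Pi}$ for the payoff vector, $\Occ(\rho)$ for the set of vertices of $\rho$, and $\last(h)$ for the last vertex of $h$. We assume that every vertex is accessible from $v_0$, since the others can be deleted.

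\begin{defi}[Strategy profile, continuation]
A \emph{strategy profile} $\bsigma$ maps each history $h$ to a successor of $\last(h)$. Its restriction to the histories ending in $V_i$ is the \emph{strategy} of player $i$. We write $\rho^h$ for the play from $\last(h)$ that $\bsigma$ generates after $h$. The \emph{outcome} of $\bsigma$ is $\rho^{v_0}$.

A move from a history $g$ to a vertex $w\neq\bsigma(g)$ is a \emph{deviation} of the player who controls $\last(g)$. An \emph{$i$-continuation} of $h$ is a play with prefix $h$ in which, after $h$, no player other than $i$ deviates.
\end{defi}

Thus the $i$-continuations of $h$ are the plays that player $i$ can obtain in the subgame after $h$ by a unilateral change of strategy.

\begin{defi}[$\epsilon$-SPE]
Let $\epsilon\geq0$. The profile $\bsigma$ is an \emph{$\epsilon$-SPE} if $\mu_i(\theta)\leq\mu_i(\rho^h)+\epsilon$ for every history $h$, every player $i$ and every $i$-continuation $\theta$ of $h$. An \emph{SPE} is a $0$-SPE.
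\end{defi}

\begin{defi}[$\epsilon$-SPE threshold problem]
An instance consists of a mean-payoff game $G$, two vectors $\bx,\by\in\Q^\Pi$ and a rational $\epsilon\geq0$, with numbers written in binary. It is \emph{positive} if $G$ has an $\epsilon$-SPE whose outcome $\rho$ satisfies $\bx\leq\mu(\rho)\leq\by$.
\end{defi}

\begin{lm}[\cite{LMCS}, App.~\ref{app_hard}]\label{lm_hard}
The $\epsilon$-SPE threshold problem is $\NP$-hard, even for $\epsilon=0$.
\end{lm}

\paragraph{Classical results.}
In the next two lemmas, the graph is finite, has no dead end, and carries one rational weight on each edge. The \emph{mean payoff} of an infinite path is the limit inferior of its average weights. A strategy is \emph{memoryless} if its choice depends only on the current vertex.

\begin{lm}[Memoryless determinacy \cite{EM}; see also \cite{GKK,BSV}]\label{lm_em}
Let the vertices be shared between a minimizer and a maximizer. The minimizer has a memoryless strategy $\tau$ with the following property: for every vertex $q$ and every $t\in\R$, if some strategy of hers guarantees a mean payoff at most $t$ from $q$, then so does $\tau$.
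\end{lm}

\begin{lm}[\cite{Karp}]\label{lm_karp}
The greatest mean payoff of an infinite path from a given vertex is the greatest average weight of a simple cycle accessible from that vertex. It can be computed in polynomial time.
\end{lm}

We also use two facts about finite systems of non-strict linear inequalities~\cite{Schrijver}. Their feasibility is decidable in polynomial time when the coefficients are rational. The projections of their solution sets are polyhedra, and hence are closed.

\section{Plays inside a set of vertices}\label{sec_region}

We begin by describing, with linear constraints, the payoffs that remain available wherever one stands in a set $U$.

\begin{defi}[Core, flow]
Let $U\subseteq V$. The \emph{core} of $U$ is the set of vertices of $U$ that are accessible from every vertex of $U$ by a path inside $U$. A \emph{flow} in $U$ is a map $f:E\to[0,1]$ of total mass $1$, such that the incoming and outgoing masses are equal at each vertex, and such that $f(e)=0$ unless both ends of $e$ are in the core. Let $r_i\cdot f=\sum_e r_i(e)f(e)$. We write $Z(U)$ for the set of vectors $\bz\in\R^\Pi$ for which there are flows $(f^j)_{j\in\Pi}$ in $U$ satisfying
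\[z_i=r_i\cdot f^i\leq r_i\cdot f^j\qquad\text{for all }i,j\in\Pi.\]
\end{defi}

\begin{lm}[after \cite{CDEHR,UW}]\label{lm_region}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every play $\rho$ satisfies $\mu(\rho)\in Z(\Occ(\rho))$.
\item If $\bz\in Z(U)$, then from every $v\in U$ there is a play inside $U$ with payoff vector $\bz$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $f_n(e)$ be the frequency of the edge $e$ among the first $n$ edges of $\rho$, so that $\mu_i(\rho)=\liminf_n r_i\cdot f_n$. For each $j$, take a subsequence along which $r_j\cdot f_n$ tends to $\mu_j(\rho)$ and $f_n$ converges, and call its limit $f^j$. Then $\mu_i(\rho)=r_i\cdot f^i\leq r_i\cdot f^j$ for all $i,j$. The map $f_n$ is balanced at each vertex up to $1/n$, so $f^j$ is balanced. An edge with $f^j(e)>0$ is used infinitely often, so its ends lie in the core of $\Occ(\rho)$. Hence each $f^j$ is a flow in $\Occ(\rho)$.

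(b) Let $(f^j)_j$ be flows for $\bz$. The core is then nonempty; fix a vertex $q$ in it. Being balanced, $f^j$ is a nonnegative combination $\sum_c\alpha_c\mathbf 1_c$ of simple cycles of the core. Go $\lfloor n\alpha_c\rfloor$ times around each cycle $c$, and link these cycles to each other and to $q$ by simple paths inside $U$. This gives a closed path $C^j_n$ from $q$ that uses each edge $e$ a number of times equal to $nf^j(e)+O(1)$.

Cut the positive integers into consecutive blocks of the form $[p,p^2]$, and assign the blocks to the players in cyclic order. Let $j_k$ be the player to whom the block of $k$ is assigned. Consider the play that goes from $v$ to $q$ inside $U$, and then follows $C^{j_1}_1C^{j_2}_2C^{j_3}_3\cdots$. On a prefix that ends within the $n$-th closed path, the average reward of player $i$ is
\[\frac{\sum_{k\leq n}k\,(r_i\cdot f^{j_k})}{\sum_{k\leq n}k}+O(1/n).\]
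The fraction is always at least $z_i$, and it tends to $z_i$ along the ends of the blocks assigned to $i$. So the payoff of player $i$ is $z_i$.
\end{proof}

\section{Witnesses and equilibria}\label{sec_witness}

A witness says where the outcome runs, and how to punish each player $i$ after a deviation to each vertex $v$. Accordingly, a \emph{mode} is either $0$ or a pair $(i,v)\in\Pi\times V$, written $iv$.

\begin{defi}[Witness]
A \emph{witness} $\cW$ consists of a set $U_0\subseteq V$ containing $v_0$ and, for each mode $iv$, of a set $U_{iv}\subseteq V$ containing $v$ and a map $s_{iv}:U_{iv}\to U_{iv}$ that sends each vertex to one of its successors.
\end{defi}

The next graph shows what player $i$ can do if the punishments never end.

\begin{defi}[Punishment graph]
The \emph{punishment graph} $H_i$ of a witness has the vertices $(v,u)$ with $v\in V$ and $u\in U_{iv}$, and the edges:
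\begin{itemize}
\item from $(v,u)$ to $(v,s_{iv}(u))$ (the punishment goes on);
\item from $(v,u)$ to $(w,w)$, when $u\in V_i$ and $uw\in E$ (a new punishment starts).
\end{itemize}
An edge from $(\cdot,u)$ to $(\cdot,w)$ has weight $r_i(uw)$. We write $\gamma_i(v)$ for the greatest mean payoff of an infinite path from $(v,v)$ in $H_i$.
\end{defi}

For $U\subseteq V$, let $N_i(U)$ be the set of all successors of the vertices of $U\cap V_i$.

\begin{defi}[Validity]\label{def_valid}
A witness is \emph{$\epsilon$-valid} for the thresholds $\bx,\by$ if there are vectors $\bz^m\in\R^\Pi$, one per mode $m$, and real numbers $t_i(v)$, one per mode $iv$, such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{c1} $\bz^m\in Z(U_m)$ for every mode $m$, and $\bx\leq\bz^0\leq\by$;
\item\label{c2} $t_j(w)\leq z^m_j+\epsilon$ for every mode $m$, every player $j$ and every $w\in N_j(U_m)$;
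\item\label{c3} $z^{iv}_i\leq t_i(v)$ and $t_i(w)\leq t_i(v)$, for every mode $iv$ and every $w\in N_i(U_{iv})$;
\item\label{c4} $\gamma_i(v)\leq t_i(v)$ for every mode $iv$.
\end{enumerate}
\end{defi}

The number $t_i(v)$ is the level to which player $i$ is held after deviating to $v$. Condition~\ref{c2} makes a first deviation unattractive, \ref{c3} handles finitely many further deviations, and \ref{c4} handles infinitely many.

\begin{rk}
For a fixed witness, the cores and the numbers $\gamma_i(v)$ are constants. If the flows hidden in~\ref{c1} are added to the unknowns, then \ref{c1}--\ref{c4} form a system of non-strict linear inequalities. It remains linear when $\epsilon$ is treated as an unknown.
\end{rk}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=latex,shorten >=1pt]
\node[state] (a) at (0,0) {$a$};
\node[state,rectangle] (b) at (3,0) {$b$};
\path (a) edge[bend left=12] node[above] {$2,2$} (b);
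\path (b) edge[bend left=12] node[below] {$2,2$} (a);
\path (a) edge[loop left] node {$0,1$} (a);
\path (b) edge[loop right] node {$1,0$} (b);
\end{tikzpicture}
\caption{A game from~\cite{LMCS,ICALP}. Player 1 controls $a$, and player 2 controls $b$.}
\label{fig_ex}
\end{figure}

\begin{exa}
In the game of Figure~\ref{fig_ex}, let every set $U_m$ be $\{a,b\}$, and let every map $s_{iv}$ follow the two loops. Then all the numbers $\gamma_i(v)$ equal $1$. This witness is $0$-valid for $\bx=\by=(2,2)$: take $\bz^0=(2,2)$, $t_i(v)=1$ and $\bz^{iv}=(1,1)$. The latter vector comes from the flow that puts $1/3$ on each loop and $1/6$ on the other two edges. Player 2 punishes by looping on $b$, which earns him nothing. The threat is credible because he does so only for a finite time.
\end{exa}

\begin{thm}\label{thm_sound}
If there is an $\epsilon$-valid witness, then the instance $(G,\bx,\by,\epsilon)$ is positive.
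\end{thm}

\begin{proof}
Fix a solution of \ref{c1}--\ref{c4}. The profile $\bsigma$ maintains a mode $m$ and a \emph{plan}, which is a play inside $U_m$ with payoff vector $\bz^m$. It always prescribes the next move of the plan. At first the mode is $0$, and the plan is a play from $v_0$ given by Lemma~\ref{lm_region}(b). Mode and plan change only upon a deviation. When player $i$ deviates to $v$ at the $n$-th move of the game, the mode becomes $iv$, and the new plan has two phases.
\begin{itemize}
\item \emph{Punishment.} Follow $s_{iv}$ from $v$ until the whole history $g$ satisfies $\MP_i(g)\leq t_i(v)+1/n$. This takes finitely many steps. Indeed, following $s_{iv}$ forever is a path of $H_i$ from $(v,v)$, so it gives player $i$ at most $t_i(v)$ by~\ref{c4}.
\item \emph{Compensation.} Continue with a play inside $U_{iv}$ with payoff vector $\bz^{iv}$, given by Lemma~\ref{lm_region}(b).
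\end{itemize}
The outcome has the payoff vector $\bz^0$, which lies between $\bx$ and $\by$.

Let $h$ be a history and $m$ its mode, so that $\mu(\rho^h)=\bz^m$. Let $\theta$ be an $i$-continuation of $h$. We must show that $\mu_i(\theta)\leq z^m_i+\epsilon$. This is clear if $\theta$ has no deviation after $h$. Otherwise, let $w_1,w_2,\dots$ be the vertices to which player $i$ deviates after $h$. We have $w_1\in N_i(U_m)$ and $w_{k+1}\in N_i(U_{iw_k})$, so \ref{c2} and \ref{c3} give
\[z^m_i+\epsilon\;\geq\;t_i(w_1)\;\geq\;t_i(w_2)\;\geq\;\cdots.\]
It is therefore enough to show that $\mu_i(\theta)\leq t_i(w_1)$. There are three cases.
\begin{itemize}
\item There is a last deviation, to $w_k$. Then $\mu_i(\theta)=z_i^{iw_k}\leq t_i(w_k)$ by~\ref{c3}.
\item Infinitely many punishment phases are completed. Then, for arbitrarily large $n$, some prefix $g$ of $\theta$ with at least $n$ edges satisfies $\MP_i(g)\leq t_i(w_1)+1/n$. Hence $\mu_i(\theta)\leq t_i(w_1)$.
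\item From some deviation on, say the one to $w_k$, each punishment phase is interrupted by the next deviation. Then the rest of $\theta$ is traced by a path of $H_i$ from $(w_k,w_k)$, and $\mu_i(\theta)\leq\gamma_i(w_k)\leq t_i(w_k)$ by~\ref{c4}.\qedhere
\end{itemize}
\end{proof}

\section{The punishment game}\label{sec_game}

We now prove the converse. An equilibrium may use a different punishment after each history, and we must select one per mode. Memoryless determinacy makes that selection for us. Since an equilibrium need not have a harshest punishment, we first allow a rounding error $\delta$.

\begin{lm}\label{lm_approx}
If the instance $(G,\bx,\by,\epsilon)$ is positive, then for every $\delta>0$ there is an $(\epsilon+\delta)$-valid witness.
\end{lm}

\begin{proof}
Let $\bsigma$ be an $\epsilon$-SPE whose payoff vector lies between $\bx$ and $\by$.

\medskip\noindent\emph{The levels.}
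For a history $h$, let $b_i(h)$ be the supremum of $\mu_i$ over the $i$-continuations of $h$, rounded up to a multiple of $\delta$. The function $b_i$ takes finitely many values. It does not increase when $h$ is extended by a move of $\bsigma$, or by any move of player $i$. As $\bsigma$ is an $\epsilon$-SPE, we have
\begin{equation}\label{eq_b}
\mu_i(\rho^h)\;\leq\; b_i(h)\;\leq\;\mu_i(\rho^h)+\epsilon+\delta.
\end{equation}
Let $t_i(v)$ be the minimum of $b_i(h)$ over the histories $h$ that end in $v$. Call $h$ \emph{$i$-minimal} if $b_i(h)=t_i(\last(h))$. Every $w\in N_i(\Occ(\rho^h))$ can be reached from $h$ by moves of $\bsigma$ followed by one move of player $i$. Therefore
\begin{equation}\label{eq_t}
t_i(w)\leq b_i(h)\qquad\text{for every history $h$ and every }w\in N_i(\Occ(\rho^h)).
\end{equation}

\medskip\noindent\emph{The game.}
Fix a player $i$. For $v\in V$, let $\cU(v)$ be the family of the sets $\Occ(\rho^h)$, where $h$ is an $i$-minimal history ending in $v$. This family is finite and nonempty. The \emph{punishment game} opposes Prover, who minimizes, and Challenger, who maximizes.
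\begin{itemize}
\item In a state $v\in V$, Prover \emph{selects} a set $U\in\cU(v)$, and the next state is $(U,v)$.
\item In a state $(U,u)$, Prover \emph{proposes} an edge $uu'$ with $u'\in U$, and the next state is $(U,uu')$. Such an edge exists, because $U$ is the set of vertices of a play.
\item In a state $(U,uu')$, Challenger may \emph{accept} the edge $uu'$, and the next state is $(U,u')$. If $u\in V_i$, he may instead \emph{take} any edge $uw\in E$, and the next state is $w$.
\end{itemize}
The edges accepted or taken by Challenger form a play of $G$, and the payoff is the value of $\mu_i$ on that play. This is a finite game of the kind considered in Lemma~\ref{lm_em}. To see it, subdivide each accepting move, so that every third move is a choice of Challenger. Then give weight $3r_i(e)$ to his choice of an edge $e$, and weight $0$ to all the other moves.

\medskip\noindent\emph{From the state $v$, Prover can guarantee a payoff at most $t_i(v)$.}
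She imitates $\bsigma$. She stores a history $g$ of $G$ that ends in the current vertex, starting with an $i$-minimal history that ends in $v$. She appends to $g$ each edge that Challenger accepts or takes. In a state $w\in V$, if $g$ is not $i$-minimal, she first \emph{resets} it to an $i$-minimal history ending in $w$; in either case she then selects $\Occ(\rho^g)$. In a state $(U,u)$, she proposes the edge from $u$ to $\bsigma(g)$. This is allowed: since the last selection, $g$ has followed a play whose set of vertices is $U$.

The number $b_i(g)$ starts at $t_i(v)$, never increases, and decreases strictly at each reset. So there are finitely many resets. After the last one (or from the start, if there is none), the stored history grows into an $i$-continuation of a history $g_0$ with $b_i(g_0)\leq t_i(v)$. That continuation shares a suffix with the play formed by Challenger's edges. Hence the payoff is at most $t_i(v)$.

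\medskip\noindent\emph{The witness.}
By Lemma~\ref{lm_em}, Prover has a single memoryless strategy $\tau_i$ that guarantees at most $t_i(v)$ from every state $v\in V$. Let $U_{iv}$ be the set that $\tau_i$ selects in $v$, and let $s_{iv}(u)$ be the target of the edge that it proposes in $(U_{iv},u)$. Every path of $H_i$ from $(v,v)$ traces the same play of $G$ as some play of the punishment game from $v$ in which Prover follows $\tau_i$. This proves~\ref{c4}.

Let $h_{iv}$ be an $i$-minimal history ending in $v$ such that $U_{iv}=\Occ(\rho^{h_{iv}})$. Let $h_0=v_0$ and $U_0=\Occ(\rho^{h_0})$. For every mode $m$, put $\bz^m=\mu(\rho^{h_m})$. Then \ref{c1} holds by Lemma~\ref{lm_region}(a) and the choice of $\bsigma$. For $w\in N_j(U_m)$, the inequalities \eqref{eq_t} and \eqref{eq_b} give
\[t_j(w)\leq b_j(h_m)\leq z^m_j+\epsilon+\delta,\]
which is \ref{c2} for $\epsilon+\delta$. Finally, $b_i(h_{iv})=t_i(v)$, so \ref{c3} follows from \eqref{eq_b} and \eqref{eq_t} applied to $h_{iv}$.
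\end{proof}

The punishment game may be exponentially large. This does not matter, since the algorithm never builds it. It remains to remove the rounding error.

\begin{thm}\label{thm_complete}
If the instance $(G,\bx,\by,\epsilon)$ is positive, then there is an $\epsilon$-valid witness.
\end{thm}

\begin{proof}
The game $G$ has finitely many witnesses. By Lemma~\ref{lm_approx}, one of them, say $\cW$, is $(\epsilon+1/n)$-valid for infinitely many $n$. By the remark following Definition~\ref{def_valid}, the set of numbers $\epsilon'$ for which $\cW$ is $\epsilon'$-valid is a projection of a polyhedron. It is therefore closed, and contains $\epsilon$.
\end{proof}

\section{Algorithm and complexity}\label{sec_algo}

A witness consists of $1+|\Pi||V|$ subsets of $V$ and $|\Pi||V|$ partial maps from $V$ to $V$, so it has polynomial size. It can also be checked efficiently.

\begin{lm}\label{lm_check}
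Given an instance and a witness, one can decide in polynomial time whether the witness is $\epsilon$-valid.
\end{lm}

\begin{proof}
The cores are computed by graph search. Each graph $H_i$ has at most $|V|^2$ vertices, so the numbers $\gamma_i(v)$ are computed in polynomial time by Lemma~\ref{lm_karp}. Conditions \ref{c1}--\ref{c4} then form a rational linear system of polynomial size, with $|\Pi|(|E|+1)$ unknowns per mode for the payoffs and the flows, and the $|\Pi||V|$ unknowns $t_i(v)$. Its feasibility is decidable in polynomial time.
\end{proof}

\begin{thm}[first proved in \cite{ICALP}]\label{thm_main}
For mean-payoff games, the $\epsilon$-SPE threshold problem is $\NP$-complete. So is its restriction to $\epsilon=0$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm_sound} and~\ref{thm_complete}, an instance is positive if and only if it has an $\epsilon$-valid witness. The algorithm guesses a witness and checks it with Lemma~\ref{lm_check}. Hardness is Lemma~\ref{lm_hard}.
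\end{proof}

\appendix

\section{Proof of Lemma~\ref{lm_hard}}\label{app_hard}

\begin{lmhard}
The $\epsilon$-SPE threshold problem is $\NP$-hard, even for $\epsilon=0$.
\end{lmhard}

\begin{proof}
We reduce from SAT, as in~\cite{LMCS}. Consider a formula with nonempty clauses $C_1,\dots,C_n$, indexed modulo $n$. The players are the variables and one more player, Solver. The vertices are the clauses, the pairs $(k,L)$ where $L$ is a literal of $C_k$, and a sink $\bot$. The initial vertex is $C_1$. The edges are
\[C_k\to(k,L)\to C_{k+1},\qquad (k,\neg p)\to\bot,\qquad \bot\to\bot.\]
A variable $p$ controls the vertices $(k,\neg p)$, and Solver controls all the others. Every reward is $1$, with two exceptions: Solver gets $0$ on the loop at $\bot$, and $p$ gets $0$ on the edges that enter a vertex $(k,p)$. The thresholds ask for payoff $1$ for Solver, and for a payoff in $[0,1]$ for the others.

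Suppose that some valuation satisfies the formula. Let Solver always choose a true literal. Let each variable go to $\bot$ if it is true, and to the next clause if it is false. The outcome gives Solver the payoff $1$. Consider any history. If it ends in $\bot$, or in a vertex $(k,\neg p)$ with $p$ true, then the only player who may have a choice is $p$, who gets the maximal payoff $1$. After any other history, Solver and the false variables get $1$, and the true variables never get to move. So this profile is an SPE.

Conversely, let $\rho$ be an SPE outcome that gives Solver the payoff $1$. Then $\rho$ avoids $\bot$. Let $F$ be the set of variables $p$ such that $\rho$ visits some vertex $(k,\neg p)$. Each $p\in F$ could move to $\bot$ and get $1$, so $\mu_p(\rho)=1$. Hence the visits to the vertices $(k,p)$ with $p\in F$ have density $0$ in $\rho$, and some full round through the $n$ clauses avoids all those vertices. Make the variables of $F$ false and the others true. Every literal visited in that round is then true, so the formula is satisfied.
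\end{proof}

\end{document}
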